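# On Quenching of Flux Transport by a Mean Magnetic Field in Two-Dimensional Resistive MHD Flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cattaneo and Vainshtein predicted in 1991 that any nonzero mean magnetic field switches off the turbulent diffusion of flux as the resistivity $\eta$ tends to zero, and that the turbulent diffusivity $\eta_T$ is then of order $\eta$. We decide both parts of this prediction for steady flows in a two-dimensional periodic box, with no smallness assumption and no bound on the magnetic energy. The first part is true: $\eta_T\to0$ for every nonzero mean field, uniformly over all steady states with bounded force, velocity and power input. The second part, as a uniform bound on this class, is false for every mean field. A power law $\eta_T\lesssim\eta^\gamma$ holds if and only if the slope of the mean field is not a Liouville number. The same criterion governs the $\alpha$-effect of steady flows that depend on two coordinates. For time-dependent flows we obtain $\eta_T\lesssim\eta^{1/2}$ under a reflection symmetry.

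## 1. Introduction

A moving conductor bends a large-scale magnetic field and creates fluctuations. Mean-field theory describes their feedback on the large scales by a turbulent diffusivity $\eta_T$ and a coefficient $\alpha$, see [15]. If the field is treated as passive, these coefficients need not be small when the resistivity $\eta$ is small. For a steady shear flow, $\eta_T$ is even of order $1/\eta$, see [9].

Cattaneo–Vainshtein [5] argued that the Lorentz force changes this picture, however weak the mean field is. They predicted that in two dimensions $\eta_T$ is reduced by a factor proportional to the magnetic Reynolds number. Vainshtein–Cattaneo [18] and Gruzinov–Diamond [11] proposed the same law for $\alpha$. This *catastrophic quenching* has been studied extensively by closure arguments and simulations [3, 4, 8, 13], and it is a central difficulty of dynamo theory [2]. For a fixed mean field it contains two assertions:

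- **(Q1)** $\eta_T\to0$ as $\eta\to0$;
- **(Q2)** $\eta_T=O(\eta)$.

The rigorous basis consists of the identities of Zeldovich [19] and Keinigs [12], which express $\eta_T$ and $\alpha$ through the magnetic fluctuation. They imply quenching if the magnetic energy stays bounded as $\eta\to0$. The conservation of the mean-square potential in the ideal limit, proved by Faraco–Lindberg [10], also concerns bounded energy. For a forced flow, however, the energy identity allows a magnetic energy of order $1/\eta$, and gives only $\eta_T=O(1)$. To our knowledge, neither (Q1) nor (Q2) has been proved or disproved in a periodic box without an extra hypothesis, even for steady flows.

In this paper we settle the steady case. The table gives upper and lower bounds for the largest possible value of $\eta_T$. The last two lower bounds hold along sequences $\eta\to0$.

| Slope of the mean field | Upper bound | Lower bound |
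|---|---|---|
| rational | $\eta^{1/24}$ | $\eta^{1-\gamma_0}$ for some $\gamma_0>0$ |
| quadratic irrational | $\eta^{1/31}$ | $\eta^{1/3}$ |
| Liouville | $o(1)$ | $\eta^{o(1)}$ |

We do not settle (Q1) for general time-dependent flows, where reconnection can create magnetic islands. For such flows we treat only the reflection-symmetric case.

### 1.1. Mathematical formulation of the quenching problem

We consider smooth solutions of the incompressible magnetohydrodynamic (MHD) equations on $\mathbb T^2=\mathbb R^2/\mathbb Z^2$:

$$
\begin{cases}
u_t+u\cdot\nabla u+\nabla p+\kappa u-\nu\Delta u=B\cdot\nabla B+f,\\
B_t+u\cdot\nabla B-\eta\Delta B=B\cdot\nabla u,\\
\operatorname{div}u=\operatorname{div}B=0.
\end{cases}\tag{1.1}
$$

Here $u$, $B$ and $p$ are the velocity, the magnetic field and the total pressure, and $f$ is an external force. All of them are periodic. The constants $\kappa$, $\nu$ and $\eta\in(0,1]$ are the damping coefficient, the viscosity and the resistivity. We assume

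$$\int u\,dx=0,\qquad \int B\,dx=\bar B\neq0,$$

and write $b=B-\bar B$.

Fix $M\ge1$. A steady state of (1.1) is called *admissible* if

$$
\frac{\eta}{M}\le\nu\le M,\quad 0\le\kappa\le M,\quad \|f\|_{H^{-1}}\le M,\quad \|u\|_{L^2}\le M,\quad \int f\cdot u\,dx\le M. \tag{1.2}
$$

No bound is imposed on $B$. The energy identity gives

$$
\kappa\|u\|_{L^2}^2+\nu\|\nabla u\|_{L^2}^2+\eta\|\nabla B\|_{L^2}^2=\int f\cdot u\,dx\le M. \tag{1.3}
$$

If $\nu=1$, the last two conditions in (1.2) follow from the bound on $f$, after enlarging $M$. If $\kappa=1$, they follow from an $L^2$ bound on $f$. The class (1.2) also allows $\nu\to0$ at any fixed magnetic Prandtl number.

### 1.2. Reformulation in terms of the flux function

Let $v^\perp=(-v_2,v_1)$ and $\nabla^\perp=(-\partial_2,\partial_1)$. We write

$$B=\nabla^\perp\psi,\qquad \psi=\ell+a,\qquad \ell(x)=\bar B\cdot x^\perp,$$

where $a$ is periodic with mean zero. Put $j=\Delta a$ and $\omega=\operatorname{curl}u$. For a steady state, the induction equation becomes

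$$u\cdot\nabla\psi=\eta\Delta\psi. \tag{1.4}$$

The constant of integration vanishes because $u$ has mean zero. The momentum equation gives, for every smooth periodic divergence-free field $\xi$,

$$
\int j\,\nabla\psi\cdot\xi\,dx=\int(f-\kappa u-\omega u^\perp)\cdot\xi\,dx-\nu\int\nabla u:\nabla\xi\,dx. \tag{1.5}
$$

The turbulent diffusivity is defined by $\int a\,u\cdot\nabla\ell\,dx=-\eta_T|\nabla\ell|^2$. Multiplying (1.4) by $a$ gives Zeldovich's identity

$$\eta_T=\frac{\eta\|b\|_{L^2}^2}{|\bar B|^2}. \tag{1.6}$$

We denote by $D(\eta)$ the supremum of $\eta_T$ over all admissible steady states with given $\eta$, $\bar B$ and $M$.

### 1.3. Notations

1. $\int$ is the integral over $\mathbb T^2$. The norms of $L^2(\mathbb T^2)$ and $H^1(\mathbb T^2)$ are $\|\cdot\|_0$ and $\|\cdot\|_1$.
2. Unless stated otherwise, the positive constants $c$ and $C$ depend only on $M$ and $|\bar B|$.
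3. $\bar B$ is *rational* if it is parallel to a vector of $\mathbb Z^2$, and *irrational* otherwise. It is *of type* $\tau\ge1$ if $\inf_{k\in\mathbb Z^2\setminus\{0\}}|k|^\tau|\bar B\cdot k|>0$. It is *Liouville* if it is irrational and not of any finite type. Almost every $\bar B$ is of type $\tau$ for all $\tau>1$.

### 1.4. Main results

**Theorem 1.1 (Quenching).** *Let $\bar B\ne0$ and $M\ge1$. For every admissible steady state, either $\eta_T\le C\eta^{1/24}$, or there is $k\in\mathbb Z^2$ with*

$$|k|\le C\eta_T^{-8},\qquad 0<|\bar B\cdot k|\le C\eta^{1/2}\eta_T^{-15/2}. \tag{1.7}$$

*Consequently, with constants that may also depend on the direction of $\bar B$:*

1. *$D(\eta)\to0$ as $\eta\to0$;*
2. *$D(\eta)\le C\eta^{1/24}$ if $\bar B$ is rational;*
3. *$D(\eta)\le C\eta^{1/(16\tau+15)}$ if $\bar B$ is of type $\tau$.*

Next we consider steady states $\mathbf u=(u,u_3)$, $\mathbf B=(B,b_3)$ of the three-dimensional equations on $\mathbb T^3$ that do not depend on $x_3$. We assume that $\mathbf u$ has mean zero, that $\mathbf B$ has mean $\bar{\mathbf B}=(\bar B,0)$, and that (1.2) holds for the full vectors. With $\mathbf b=\mathbf B-\bar{\mathbf B}$, the coefficient $\alpha$ is defined by

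$$\alpha|\bar B|^2=\bar{\mathbf B}\cdot\int\mathbf u\times\mathbf b\,dx.$$

**Corollary 1.1.** *Every such state satisfies $|\alpha|\le2|\bar B|^{-1}\sqrt{MD(\eta)}$. Hence $\alpha\to0$ uniformly as $\eta\to0$, at a power rate unless $\bar B$ is Liouville.*

The law (Q2) fails for every mean field.

**Theorem 1.2 (Failure of the catastrophic law).** *Let $\bar B\neq0$ and $M\ge1$.*

1. *Let $\bar B$ be irrational, and suppose that $|k|^\tau|\bar B\cdot k|$ is bounded on an infinite subset of $\mathbb Z^2$. (This always holds for $\tau=1$.) Then, along a sequence $\eta\to0$, there are admissible states as in Corollary 1.1 with*
$$\eta_T\ge c\,\eta^{1/(\tau+2)},\qquad|\alpha|\ge c\,\eta^{1/(2\tau+4)}.$$
2. *If $\bar B$ is Liouville, there is a sequence of such states with $\eta\to0$ whose forces tend to zero in $C^\infty$, and for which $\eta^{-\gamma}\eta_T\to\infty$ and $\eta^{-\gamma}|\alpha|\to\infty$ for every $\gamma>0$.*
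3. *If $\bar B$ is rational, then $D(\eta)\ge c\,\eta^{1-\gamma_0}$ for all small $\eta$, where $\gamma_0>0$ is an absolute constant.*

*Here $c>0$ may depend on $\bar B$ and on the bound assumed in part 1.*

Theorems 1.1 and 1.2 show that $D(\eta)=O(\eta^\gamma)$ for some $\gamma>0$ if and only if $\bar B$ is not Liouville.

**Remark 1.1.** The forces in Theorem 1.2 depend on $\eta$. The theorem shows that (Q2) does not follow from the equations and the bounds (1.2). It makes no claim about typical turbulent flows. For irrational $\bar B$, the same examples give $\eta_T\ge c\eta^{2/3}$ with forces bounded in $L^\infty$.

**Remark 1.2.** The convergence in Theorem 1.1 is not uniform in the direction of $\bar B$. In Section 4.1 we obtain $\eta_T\ge c$ when $|\bar B_1|$ is of order $\eta^{1/2}$. Arithmetic effects of a mean vector are known for passive scalars [14] and in the stability theory of MHD on tori [6]. We have not tried to optimize the exponents.

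For time-dependent solutions we define $\eta_T$ by (1.6), with $\|b\|_0^2$ replaced by $\limsup_{T\to\infty}T^{-1}\int_0^T\|b\|_0^2\,dt$. The following elementary result covers channels with stress-free walls parallel to the field.

**Theorem 1.3 (Symmetric time-dependent flows).** *Let $\bar B$ be parallel to the $x_1$-axis and $\nu,\kappa\ge0$. Let $(u,B)$ be a global smooth solution of (1.1) with $u_1,B_1$ even and $u_2,B_2$ odd in $x_2$. If*

$$\limsup_{T\to\infty}\frac1T\int_0^T\!\!\int f\cdot u\,dx\,dt\le M,$$

*then $\eta_T\le\sqrt{M\eta}/(2|\bar B|)$.*

The examples for Theorem 1.2(3) have this symmetry when $\bar B$ is parallel to the $x_1$-axis. So the exponent $1/2$ cannot be replaced by $1$.

We now outline the proof of Theorem 1.1. Suppose that $\eta_T$ is not small. By (1.6) and (1.3), the fluctuation $b$ then has size $\eta^{-1/2}$ and varies on a scale of order one. The maximum principle for (1.4) excludes islands. The lines of $b$ therefore wind around the torus, in some homology class $k$.

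The mean field is a small correction to $b$. It opens these closed lines into tight spirals, which advance by the flux $\ell(k)$ at each turn. The tension of the spirals produces a force of order $\eta^{-1/2}|\ell(k)|$ that no pressure can balance.

To measure this force, we construct a divergence-free test field that follows the field lines exactly, except in one small square, where it passes from one turn to the next. The leading Lorentz force, of order $1/\eta$, then cancels identically in (1.5). The remaining term can be bounded only if $\ell(k)$ is very small.

Sections 2–5 contain the proofs of Theorem 1.1, Corollary 1.1, Theorem 1.2 and Theorem 1.3. Appendix A collects the standard facts that we use.

## 2. Proof of Theorem 1.1

Let $(u,B)$ be an admissible steady state with $b\not\equiv0$. Define

$$
\varepsilon=\frac1{\|b\|_0},\qquad w=\varepsilon a,\qquad \Psi=\varepsilon\psi=w+\varepsilon\ell,\qquad K=\varepsilon\sqrt{M/\eta}.
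$$

By (1.3) and (1.6),

$$
\|\nabla w\|_0=1,\qquad 2\pi\le\|\nabla^2w\|_0=\|\Delta w\|_0\le K,\qquad K^2=\frac{M}{|\bar B|^2\eta_T}. \tag{2.1}
$$

The theorem will follow from the next statement.

**Proposition 2.1.** *There is $c_*=c_*(M,|\bar B|)>0$ such that, if*

$$\varepsilon\le c_*K^{-23}, \tag{2.2}$$

*then some $k\in\mathbb Z^2$ satisfies $|k|\le CK^{16}$ and $0<|\ell(k)|\le C\varepsilon K^{14}$.*

### 2.1. Preliminary estimates

**Lemma 2.1.** *For every $t\in\mathbb R$, all components of $\{\Psi>t\}$ and $\{\Psi<t\}$ in $\mathbb R^2$ are unbounded. The same holds on a cylinder $\mathbb R^2/\mathbb Zk$ if $k\in\mathbb Z^2\setminus\{0\}$ and $\ell(k)=0$.*

*Proof.* In both cases $\Psi$ is a single-valued solution of $\eta\Delta\Psi-u\cdot\nabla\Psi=0$. It would equal $t$ on the boundary of a bounded component, which contradicts the maximum principle. ∎

The next lemma shows that the current cannot be confined to the region where the field is weak. Its last step is the usual lower bound for the cost of a phase transition, as in [16].

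**Lemma 2.2.** *If $v\in C^\infty(\mathbb T^2)$, $\|\nabla v\|_0=1$ and $\|\Delta v\|_0\le K$, then*

$$\int|\nabla v||\Delta v|\,dx\ge cK^{-2}$$

*with an absolute constant $c>0$.*

*Proof.* Put $z=\partial_1v-i\partial_2v$, $\mu=\int z^2dx$ and $d=\int|z^2-\mu|\,dx$. Since $\bar\partial(z^2)=z\Delta v$, inequality (A.2) gives $d\le C\int|\nabla v||\Delta v|\,dx$. It suffices to show $d\ge cK^{-2}$, and we may assume $d\le1/100$.

After multiplying $z$ by a constant of modulus one, we have $\mu\ge0$. Since $\|z\|_0=1$, we get $|\mu-1|\le d$. The function $y=\operatorname{Re}z$ has mean zero, $\|y\|_0\le1$ and $\|\nabla y\|_0\le K$. On the set $F=\{|y|<1/2\}$,

$$\operatorname{Re}(\mu-z^2)\ge\mu-y^2\ge1/2,$$

so $|F|\le2d$. The positive and negative parts of $y$ have equal integrals, each at least $(1-2d)/4$. Hence

$$\int_{\{\pm y\ge1/2\}}|y|\,dx\ge\frac{1-2d}{4}-d\ge\frac15.$$

By the Cauchy–Schwarz inequality, both sets $\{\pm y\ge1/2\}$ have measure at least $1/25$. We apply the $L^1$ Poincaré inequality to the truncation of $y$ at the levels $\pm1/2$ and obtain

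$$\frac1{25}\le C\int_F|\nabla y|\,dx\le C\sqrt d\,K.\qquad∎$$

### 2.2. A square on which the field is almost uniform

We first fix some weights in the variables $(s,n)\in\mathbb R^2$. Let $\rho\ge0$ be smooth, radial and supported in the open unit disc, with integral one. Call $(g,\Phi)$ a *pair* if $g\in C_c^\infty(-2,2)$ and $\Phi(s,n)$ is a smooth function that equals $0$ for $s\le-1$ and $1$ for $s\ge1$.

Choose a pair $(g_2,\Phi^2)$ with $g_2>0$ on $[-1,1]$ and $\Phi^2$ independent of $n$. Define

$$
g_1=g_2+\int_{\mathbb R}\rho\,ds,\qquad
\Phi^1=\frac1{g_1}\Big(g_2\Phi^2+\int_{-\infty}^s\rho\,ds'\Big)\quad\text{for }|n|\le1,
$$

and $\Phi^1=\Phi^2$ for $|n|>1$. Then $(g_1,\Phi^1)$ is a pair, and

$$\rho=g_1(n)\,\partial_s\Phi^1-g_2(n)\,\partial_s\Phi^2. \tag{2.3}$$

Let $\delta\in(0,1/2]$ be a small absolute constant, to be fixed below. Put $R=\delta K^{-4}$ and $w_R=w*\big(R^{-2}\rho(\cdot/R)\big)$. For $x_0\in\mathbb T^2$ define

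$$
P=|\nabla w_R(x_0)|,\qquad J=|\Delta w_R(x_0)|,\qquad E^2=R^{-2}\int_{|x-x_0|<10R}|\nabla^2w|^2dx.
$$

**Lemma 2.3.** *There is a point $x_0$ at which*

$$PJ\ge cK^{-2},\qquad cK^{-3}\le P\le C/R,\qquad E\le CK^3PJ, \tag{2.4}$$

*and at which $\theta:=RE/P$ satisfies*

$$\theta E\le C\delta J,\qquad\theta\le C\delta. \tag{2.5}$$

*The constants are absolute and do not depend on $\delta$.*

*Proof.* We have $\|\nabla w_R-\nabla w\|_0\le RK\le1/2$ and $\|\Delta w_R\|_0\le K$. Lemma 2.2, applied to $w_R/\|\nabla w_R\|_0$, gives $\int PJ\,dx_0\ge cK^{-2}$. By (2.1), $\int(E^2+K^2)\,dx_0\le CK^2$. So there is a point with

$$PJ\ge cK^{-4}(E^2+K^2). \tag{2.6}$$

The Cauchy–Schwarz inequality gives $J\le CE$ and $P\le C/R$. Then (2.4) follows from (2.6) and $E^2+K^2\ge2EK$. Also $RE^2\le C\delta PJ$ by (2.6). This and $J\le CE$ give (2.5). ∎

Fix this point $x_0$. Choose the unit vector $e$ with $\nabla w_R(x_0)=Pe^\perp$, and introduce coordinates by

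$$x=x_0+R(se+ne^\perp).$$

Let $Q$ be the square $\{|s|\le5,\ |n|\le5\}$, which is embedded in $\mathbb T^2$. Define

$$h=PR,\qquad W=\frac{w-w_R(x_0)}{h}\quad\text{on }\mathbb T^2.$$

In the coordinates $(s,n)$, the function $W-n$ and its gradient have zero mean with respect to $\rho$. Its Hessian has $L^2$ norm $\theta$ on the disc of radius $10$. The Poincaré and Sobolev inequalities give

$$\|W-n\|_{L^\infty(Q)}+\|W-n\|_{H^1(Q,\,ds\,dn)}\le C\theta \tag{2.7}$$

with an absolute constant. Our first requirement on $\delta$ is that $\theta\le1$ and

$$|W-n|\le1/10\quad\text{on }Q. \tag{2.8}$$

A second requirement, which also involves only absolute constants, appears in Lemma 2.5. From now on $c$ and $C$ may depend on $\delta$.

By (2.3), one of the two pairs satisfies

$$\Big|\int_Q\Delta w\;g(n)\,\partial_s\Phi\,ds\,dn\Big|\ge\frac J2. \tag{2.9}$$

We denote it by $(g,\Phi)$. Here and below, $\Delta w$ is the Laplacian in $x$. By (2.4),

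$$cK^{-7}\le h\le C,\qquad hJ\ge cK^{-6}. \tag{2.10}$$

By (A.1) and (2.10), we can choose $r=cK^{-16}<1$ so that $W$ varies by at most $1/10$ over any distance $r$. Put $L=1/r$. Then (2.2) implies

$$\frac{\varepsilon|\bar B|L}{h}\le Cc_*. \tag{2.11}$$

We take $c_*$ so small that the left side is at most $1/10$.

### 2.3. The band of field lines through the square

Let $U\subset V\subset\mathbb T^2$ be the components of $\{|W|<3\}$ and $\{|W|<4\}$ that contain $x_0$. By (2.8), $V$ does not meet the top or bottom of $Q$. Moreover $\Phi$ is constant near each lateral side of $Q$. Therefore

$$\varphi=d\Phi\ \text{ on }V\cap Q,\qquad\varphi=0\ \text{ on }V\setminus Q$$

defines a smooth closed one-form on $V$.

**Lemma 2.4.** *If $c_*$ is small, there are $k\in\mathbb Z^2$ and $\lambda\in C^\infty(V)$ such that $|k|\le3L$, $q:=\ell(k)\ne0$, and*

$$d\lambda=d\ell-q\varphi\ \text{ on }V,\qquad\varepsilon|\lambda|\le h/10\ \text{ on }U. \tag{2.12}$$

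*On $Q\cap\{|n|\le7/2\}$ we have $\lambda=\ell(x-x_0)-q\Phi$.*

*Proof.* We divide the proof into four steps.

(1) *Two non-contractible curves.* Let $x^\pm$ be the points $(s,n)=(0,\pm5)$. Then $\pm W(x^\pm)\ge4.9$. We lift $Q$ to the plane. By Lemma 2.1, there is a path from $x^+$ to the circle $|x-x^+|=L$, inside the disc that it bounds, on which $\Psi>\Psi(x^+)-h/10$. By (2.11), $W>4.7$ on this path. Hence $W>4.6$ on its open $r$-neighbourhood $\mathcal N$.

The set $\mathcal N$ is connected and has area at least $2rL=2$. So it contains two points that differ by some $k^+\in\mathbb Z^2\setminus\{0\}$, and $|k^+|\le3L$. It follows that the component $V^+$ of $\{W>4.5\}\subset\mathbb T^2$ through $x^+$ contains a loop of class $k^+$. In the same way, the component $V^-$ of $\{W<-4.5\}$ through $x^-$ contains a non-contractible loop.

By Lemma A.2, there are simple non-contractible closed curves $\gamma^\pm\subset V^\pm$. They are disjoint, so they have the same primitive class $k$ up to sign. The loop of class $k^+$ avoids $\gamma^-$. Hence $k^+\in\mathbb Zk$ and $|k|\le3L$.

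(2) *The number $q$ is not zero.* Suppose that $\ell(k)=0$. Then $\Psi$ is defined on the cylinder $\mathbb R^2/\mathbb Zk^+$. A path in $\mathcal N$ between the two points found above projects to a loop that separates the ends of this cylinder. On that loop, $|\ell-\ell(x^-)|\le2|\bar B|L$.

Choose $m\in\mathbb Z^2$ with $3|\bar B|L\le\ell(m)\le4|\bar B|L$. The translates of the loop by $m$ and $-m$ lie on opposite sides of $x^-$. On both of them,

$$\Psi-\Psi(x^-)\ge(4.6+4.9)h-6\varepsilon|\bar B|L>h.$$

So the component of $\{\Psi<\Psi(x^-)+h\}$ through $x^-$ is bounded in the cylinder. This contradicts Lemma 2.1.

(3) *Construction of $\lambda$.* The curves $\gamma^\pm$ cut $\mathbb T^2$ into two annuli. The connected set $V$ lies in one of them, which we call $\mathcal A$.

Consider a path that runs from $\gamma^-$ to $x^-$ in $V^-$, then along the segment $S=\{s=0\}\cap Q$ to $x^+$, and then to $\gamma^+$ in $V^+$. It avoids $\gamma^+$ before it reaches $x_0$, and it avoids $\gamma^-$ afterwards. Its part between the last visit to $\gamma^-$ and the first visit to $\gamma^+$ therefore crosses $\mathcal A$. By (2.8), this part meets $V$ exactly in $S\cap V$.

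The integral of $\varphi$ over a loop $\Gamma\subset V$ is the intersection number of $\Gamma$ with $S$. By Lemma A.2, after replacing $k$ by $-k$ if necessary, every such loop has homology class $(\oint_\Gamma\varphi)\,k$. Hence

$$\oint_\Gamma d\ell=q\oint_\Gamma\varphi,$$

and $d\ell-q\varphi$ has a primitive $\lambda$ on $V$. The rectangle $Q'=Q\cap\{|n|\le7/2\}$ lies in $V$. We normalize $\lambda$ by the stated formula on $Q'$.

(4) *The bound on $\lambda$.* Let $x\in U$. By Lemma A.3, $x$ is joined to $x_0$ by a path of length at most $CL$ on which $|W|<3.1$. This path lies in $V$. Its first point in $Q$ belongs to $Q'$, and $\varphi$ vanishes before that point. Since $|q|\le3|\bar B|L$, we obtain $|\lambda(x)|\le C|\bar B|L$. Now (2.11) gives the inequality in (2.12) if $c_*$ is small. ∎

### 2.4. Force balance on the band

On $U$ define

$$Z=W+\frac{\varepsilon\lambda}{h},\qquad X=h\nabla Z=\nabla\Psi-\varepsilon q\nabla\Phi,$$

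where $\nabla\Phi$ is understood to be zero outside $Q$. Our test field is

$$\xi=g(Z)X^\perp\ \text{ on }U,\qquad\xi=0\ \text{ on }\mathbb T^2\setminus U. \tag{2.13}$$

By (2.12), $g(Z)$ vanishes where $|W|\ge2.1$, while $|W|=3$ on $\partial U$. Thus $\xi$ is smooth on $\mathbb T^2$. It is divergence-free because it is locally the perpendicular gradient of a function of $Z$.

**Lemma 2.5.** *If $\delta$ and then $c_*$ are chosen small, we have*

$$\Big|\int j\,\nabla\psi\cdot\xi\,dx\Big|\ge c\,|q|\,\varepsilon^{-1}K^{-6}.$$

*Proof.* Since $\nabla\Psi\cdot\nabla^\perp\Psi=0$, we have the exact identity

$$\nabla\psi\cdot\xi=-q\,g(Z)\,\nabla\Psi\cdot\nabla^\perp\Phi .$$

The right side is supported in $Q$. Put $Y=W+\varepsilon\ell(x-x_0)/h$ on $Q$. By (2.8), (2.11) and (2.12), $\xi$ vanishes on $Q\cap\{|n|>5/2\}$. The rectangle $Q''=Q\cap\{|n|\le5/2\}$ lies in $U$, and there $Z=Y-\varepsilon q\Phi/h$. Changing variables, we obtain

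$$
\int j\,\nabla\psi\cdot\xi\,dx=-\frac{qh}{\varepsilon}\int_{Q''}\Delta w\;g(Z)\,\big(\partial_nY\,\partial_s\Phi-\partial_sY\,\partial_n\Phi\big)\,ds\,dn. \tag{2.14}
$$

By (2.7) and $|q|\le3|\bar B|L$,

$$
\big\|g(Z)(\partial_nY\partial_s\Phi-\partial_sY\partial_n\Phi)-g(n)\partial_s\Phi\big\|_{L^2(Q'',\,ds\,dn)}\le C_1\Big(\theta+\frac{\varepsilon|\bar B|L}{h}\Big)
$$

with an absolute constant $C_1$. Also $\|\Delta w\|_{L^2(Q,\,ds\,dn)}\le2E$. So the integral on the right of (2.14) differs from the integral in (2.9) by at most

$$2C_1\theta E+2C_1E\,\frac{\varepsilon|\bar B|L}{h}.$$

By (2.5), the first term is at most $J/8$ when $\delta$ is small. This fixes $\delta$. By (2.4), the second term is at most

$$CK^3PJ\,\frac{\varepsilon L}{PR}\le C\varepsilon K^{23}J,$$

which is at most $J/8$ when $c_*$ is small. The modulus of (2.14) is therefore at least $|q|hJ/(4\varepsilon)$, and (2.10) gives the claim. ∎

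**Lemma 2.6.** *The right side of (1.5), with $\xi$ given by (2.13), has modulus at most $CK^8+C|q|K^5$.*

*Proof.* We have $\varepsilon|\bar B|+\varepsilon|q|\le Ch\le C$. The function $\Phi$ satisfies $|\nabla^i\Phi|\le CR^{-i}$ on $Q$, which has area $100R^2$. By (2.1), (2.10) and (A.1),

$$
\|\xi\|_1\le C\Big(\|X\|_{H^1(U)}+h^{-1}\|X\|_{L^4(U)}^2\Big)\le C\Big(K+\frac1R+\frac Kh+\frac hR\Big)\le CK^8 .
$$

By (1.2) and (1.3), the terms that contain $f$, $\kappa$ and $\nu$ are bounded by $C\|\xi\|_1$.

For the inertial term we use the induction equation (1.4). On $U$,

$$u^\perp\cdot\xi=g(Z)\,u\cdot X=g(Z)\big(\eta\Delta w-\varepsilon q\,u\cdot\nabla\Phi\big).$$

Moreover $\|\omega\|_0\le M\eta^{-1/2}$ by (1.2) and (1.3), and $\varepsilon\eta^{-1/2}=K/\sqrt M$. Hence

$$
\Big|\int\omega\,u^\perp\cdot\xi\,dx\Big|\le C\eta^{-1/2}\Big(\eta K+\frac{\varepsilon|q|}{R}\Big)\le CK+C|q|K^5.\qquad∎
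$$

### 2.5. Completion of the proof

Inserting Lemmas 2.5 and 2.6 into (1.5), we get

$$c\,|q|\,\varepsilon^{-1}K^{-6}\le CK^8+C|q|K^5.$$

By (2.2), the last term is absorbed by the left side when $c_*$ is small. Thus $0<|\ell(k)|\le C\varepsilon K^{14}$. Since $|k|\le3L\le CK^{16}$, Proposition 2.1 is proved.

Now recall that $\varepsilon=K\sqrt{\eta/M}$ and that $K^2$ is a constant multiple of $1/\eta_T$. If (2.2) fails, then $K^{-48}\le C\eta$, that is, $\eta_T\le C\eta^{1/24}$. If (2.2) holds, Proposition 2.1 gives (1.7) for the vector $k^\perp$, because $\ell(k)=\bar B\cdot k^\perp$.

It remains to draw the three consequences.

1. Suppose that $\eta_T\ge d>0$ along a sequence $\eta\to0$. Then (1.7) eventually holds with $k$ in a fixed finite set. The nonzero values of $|\bar B\cdot k|$ on this set cannot tend to zero, which is a contradiction.
2. If $\bar B$ is rational, the nonzero values of $|\bar B\cdot k|$ are bounded below. Then (1.7) gives $\eta_T\le C\eta^{1/15}\le C\eta^{1/24}$.
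3. If $\bar B$ is of type $\tau$, then (1.7) gives $\eta_T^{8\tau+15/2}\le C\eta^{1/2}$. Since $16\tau+15>24$, both alternatives imply the stated bound.

This completes the proof of Theorem 1.1. ∎

## 3. Proof of Corollary 1.1

The horizontal components $(u,B)$ solve the steady system (1.1). Their power input equals their dissipation, which is at most the total dissipation. So they form an admissible steady state, and $\eta_T\le D(\eta)$. The three-dimensional energy identity also gives $\eta\|\nabla b_3\|_0^2\le M$.

The electric field $\eta\operatorname{curl}\mathbf B-\mathbf u\times\mathbf B$ is curl-free. It is therefore the sum of a periodic gradient and its mean, which is $-\int\mathbf u\times\mathbf b\,dx$. Multiplying it by $\mathbf B$ and integrating, we obtain Keinigs' identity [12]:

$$
\alpha|\bar B|^2=-\eta\int\mathbf b\cdot\operatorname{curl}\mathbf b\,dx=2\eta\int b\cdot\nabla^\perp b_3\,dx .
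$$

By (1.6),

$$|\alpha||\bar B|^2\le2\eta\|b\|_0\|\nabla b_3\|_0\le2|\bar B|\sqrt{M\eta_T}.$$

Theorem 1.1 now gives the conclusion. ∎

## 4. Proof of Theorem 1.2

In the constructions we take $\nu=1$, $\kappa=0$ and $p=0$.

### 4.1. Irrational directions

We use forced transverse waves, a classical family of exact solutions (see [15]). Let $k\in\mathbb Z^2$ satisfy $\sigma:=2\pi\bar B\cdot k\ne0$, and let $A>0$. Put

$$\vartheta=2\pi k\cdot x,\qquad\mathbf e=(k^\perp/|k|,0),\qquad\eta=\frac{\sigma^2}{(2\pi|k|)^4},$$

and define

$$
\mathbf f=A(\mathbf e\cos\vartheta-\mathbf e_3\sin\vartheta),\qquad
\mathbf u=\frac{\mathbf f}{8\pi^2|k|^2},\qquad
\mathbf b=-\frac{A}{2\sigma}(\mathbf e\sin\vartheta+\mathbf e_3\cos\vartheta).
$$

These fields are orthogonal to $k$ and depend only on $\vartheta$. So all terms quadratic in $(\mathbf u,\mathbf b)$ vanish in the equations. Direct differentiation gives

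$$-\Delta\mathbf u=\bar{\mathbf B}\cdot\nabla\mathbf b+\mathbf f,\qquad-\eta\Delta\mathbf b=\bar{\mathbf B}\cdot\nabla\mathbf u .$$

Thus we have a steady state. It is admissible whenever $A\le|k|$ and $\eta\le1$. Its transport coefficients are

$$
\eta_T=\frac{A^2}{8(2\pi|k|)^4|\bar B|^2},\qquad|\alpha|=\frac{A^2}{32\pi^3|k|^3|\bar B|^2}. \tag{4.1}
$$

For part 1, take $A=|k|$ and let $|k|\to\infty$ with $|\bar B\cdot k|\le C|k|^{-\tau}$. Dirichlet's approximation theorem provides such vectors for $\tau=1$. Then $\eta\le C|k|^{-2\tau-4}$, while $\eta_T=c|k|^{-2}$ and $|\alpha|=c|k|^{-1}$. This proves part 1.

For part 2, choose $k_n$ with $|k_n|\to\infty$ and $|\bar B\cdot k_n|\le|k_n|^{-n^2}$, and take $A=|k_n|^{-n}$. The forces tend to zero in $C^\infty$, and $\eta\le|k_n|^{-2n^2}$. By (4.1), both $\eta_T$ and $|\alpha|$ are at least $c|k_n|^{-2n-4}$. This proves part 2.

The choice $A=1$ gives the last assertion of Remark 1.1. The choice $A=1$, $k=(1,0)$ gives the example in Remark 1.2.

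### 4.2. Rational directions

We concentrate almost all of the flux in thin straight layers. Such transport barriers were observed numerically by Fan–Diamond–Chacón [8]. Outside the layers we make the field weak and its lines very long.

First let $\bar B=(-\beta,0)$ with $\beta>0$, so that $\ell=\beta x_2$. Let $N$ be a large integer. Choose a smooth, odd, $1$-periodic function $\zeta$ with $|\zeta|\le1$ and $|\zeta^{(i)}|\le C_iN^{5i}$, such that

$$
\zeta(y)=0\ \text{ if }\operatorname{dist}(y,\tfrac12\mathbb Z)\le N^{-1},\qquad
|\zeta(y)|=1\ \text{ if }\operatorname{dist}(y,\tfrac12\mathbb Z)\ge N^{-1}+N^{-5}.
$$

We introduce coordinates $(x,y)$ by

$$x_1=x,\qquad x_2=y+N^{-6}\zeta(y)\cos(2\pi N^8x).$$

The Jacobian is $\mathcal J=\partial_yx_2=1+O(N^{-1})$. Define

$$I(y)=\int_0^1\frac{1+|\partial_xx_2|^2}{\mathcal J}\,dx .$$

Then $I$ is comparable to $1+N^4\zeta^2$, and $I=1$ on the intervals where $\zeta$ vanishes identically. We set

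$$
\psi=G(y),\qquad G(0)=0,\qquad G'=\frac{I_0}{I},\qquad I_0=\beta\Big(\int_0^1\frac{dy}{I}\Big)^{-1}.
$$

The function $\psi-\beta x_2$ is periodic, and $I_0$ is comparable to $N$. For $B=\nabla^\perp\psi$ we have

$$\|B\|_0^2=\int_0^1|G'|^2I\,dy=\beta I_0\ge cN. \tag{4.2}$$

*The velocity.* The flux of $\nabla\psi$ through the curve $y=\text{const}$ is $G'I=I_0$, which does not depend on $y$. By the divergence theorem, $\int_0^1\mathcal J\Delta\psi\,dx=0$ for every $y$. This is a solvability condition of Prandtl–Batchelor type, compare [1, 17]. It allows us to solve

$$\partial_x\phi=\frac{\eta\,\mathcal J\Delta\psi}{G'},\qquad\int_0^1\phi\,dx=0$$

for a smooth periodic function $\phi$. The field $u=\nabla^\perp\phi$ has mean zero, and

$$u\cdot\nabla\psi=\frac{G'\partial_x\phi}{\mathcal J}=\eta\Delta\psi.$$

The coordinate change, $G'$, $1/G'$ and each of their derivatives are bounded by powers of $N$. Hence

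$$\|u\|_{C^1}\le C\eta N^{c_0} \tag{4.3}$$

for an absolute constant $c_0>0$.

*The force.* We have $|B|\le CN/(1+N^2|\zeta|)$. On the two strips where $\operatorname{dist}(x_2,\frac12\mathbb Z)\le N^{-1}$, the field is the constant $(-I_0,0)$. Let $\chi(x_2)$ be the indicator function of these strips, and write

$$B\otimes B=I_0^2\chi\,e_1\otimes e_1+\mathsf S.$$

The first tensor is divergence-free. The remainder satisfies $|\mathsf S|\le CN^2$ on a set of area $4N^{-5}$, and $|\mathsf S|\le CN^{-2}$ elsewhere. Thus $\|\mathsf S\|_0\le CN^{-1/2}$.

The pair $(u,B)$ is a steady state of (1.1) with the smooth force

$$f=u\cdot\nabla u-\Delta u-B\cdot\nabla B=\operatorname{div}(u\otimes u-\nabla u-\mathsf S).$$

Let $N$ be the integer part of $\eta^{-1/(c_0+1)}$. By (4.3), both $\|u\|_{C^1}$ and $\|u\otimes u-\nabla u-\mathsf S\|_0$ tend to zero with $\eta$. So the state is admissible for small $\eta$. By (1.6) and (4.2),

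$$\eta_T\ge c\,\eta N\ge c\,\eta^{1-\gamma_0},\qquad\gamma_0=\frac1{c_0+1}.$$

Both $\psi$ and $\phi$ are odd in $x_2$, so this state has the symmetry of Theorem 1.3.

Finally, let $\bar B$ be a positive multiple of $m\in\mathbb Z^2$. Let $O$ be the rotation with $Om=-|m|e_1$. Then $|m|O$ is an integer matrix, and $x\mapsto|m|Ox$ preserves the measure of $\mathbb T^2$. Take the above state with $\beta=|\bar B|$. The fields $O^{\mathrm T}u(|m|Ox)$ and $O^{\mathrm T}B(|m|Ox)$ form a steady state with mean field $\bar B$, viscosity $1/|m|$ and resistivity $\eta/|m|$. Its magnetic energy is unchanged, and its force is again the divergence of a tensor that is small in $L^2$. This proves part 3. ∎

## 5. Proof of Theorem 1.3

We may assume $\bar B=(-\beta,0)$ with $\beta>0$. Then $\psi=\beta x_2+a$ solves $\psi_t+u\cdot\nabla\psi=\eta\Delta\psi$, and $a$ is odd in $x_2$. On the two sides of the strip $\Sigma=\mathbb T\times(0,1/2)$, $\psi$ takes the values $0$ and $\beta/2$.

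Put $z=(\psi-\beta/2)_++(-\psi)_+$, which vanishes on $\partial\Sigma$. Then

$$\frac d{dt}\|z\|_{L^2(\Sigma)}^2=-2\eta\|\nabla z\|_{L^2(\Sigma)}^2\le-8\pi^2\eta\|z\|_{L^2(\Sigma)}^2 .$$

Since $|a|\le\beta/2+z$ on $\Sigma$, we get $\limsup_{t\to\infty}\|a\|_0\le\beta/2$. The energy identity gives

$$\limsup_{T\to\infty}\frac1T\int_0^T\|j\|_0^2\,dt\le\frac M\eta .$$

We average the inequality $\|b\|_0^2\le\|a\|_0\|j\|_0$ in time and use the Cauchy–Schwarz inequality. This yields

$$\eta_T\le\frac{\eta}{\beta^2}\cdot\frac\beta2\sqrt{\frac M\eta}=\frac{\sqrt{M\eta}}{2\beta}.\qquad∎$$

## Appendix A. Analytic tools

**Lemma A.1.** *For smooth functions on $\mathbb T^2$, and with absolute constants,*

$$
|v(x)-v(x')|\le C\|\nabla^2v\|_0\,|x-x'|^{1/2},\qquad\|\nabla v\|_{L^4}^2\le C\|\nabla v\|_0\|\nabla^2v\|_0, \tag{A.1}
$$

$$
\int\Big|F-\int F\,dx'\Big|\,dx\le C\int|\bar\partial F|\,dx,\qquad\bar\partial=\tfrac12(\partial_1+i\partial_2). \tag{A.2}
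$$

The inequalities (A.1) are those of Morrey–Sobolev and Ladyzhenskaya. Inequality (A.2) follows from $\Delta=4\partial\bar\partial$ and Young's inequality, since the gradient of the periodic Green function is integrable.

**Lemma A.2** (standard surface topology, see [7, Chapter 1]).

1. *An open subset of $\mathbb T^2$ that contains a non-contractible loop contains a smooth simple non-contractible closed curve.*
2. *Such a curve has a primitive class $k\in\mathbb Z^2$, and every loop disjoint from it has its class in $\mathbb Zk$. Two disjoint such curves cut $\mathbb T^2$ into two annuli.*
3. *Fix a path that joins the two boundary circles of an annulus. The winding number of any loop in the annulus equals its intersection number with this path, up to a sign that does not depend on the loop.*

For the first assertion, put the loop in general position and split it at its self-intersections. At least one of the resulting simple loops is non-contractible.

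**Lemma A.3.** *Let $U\subset\mathbb T^2$ be connected and $0<r<1$. Any two points of $U$ are joined by a path of length at most $C/r$ in the $r$-neighbourhood of $U$, where $C$ is an absolute constant.*

*Proof.* A maximal $(r/4)$-separated subset of $U$ has at most $Cr^{-2}$ points. The open discs of radius $r/4$ around these points cover $U$. Since $U$ is connected, any two centres are linked by a chain of distinct centres with consecutive distances less than $r/2$. We join them by segments, and add one segment at each end. ∎
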